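# Lovász's path removal conjecture for graphs without large induced stars, and up to thin pieces in all graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite and simple. In 1975 Lovász [8] made the following conjecture.

> **Conjecture.** For every k there is f(k) such that, in every f(k)-connected graph G, any two vertices are joined by a path P for which G − V(P) is k-connected.

**Previous results.**

- Tutte [14] proved f(1) = 3.
- Chen, Gould and Yu [2] and Kriesell [5] proved f(2) = 5. These remain the only solved cases; see [7] for an account from November 2026.
- The conjecture holds for all k in line graphs; see Kriesell's survey [6].
- Kawarabayashi, Lee, Reed and Wollan [4] proved a weakening proposed by Kriesell: connectivity O(k⁴) gives an induced path P for which G − E(P) is k-connected.

**New results.** Throughout, k, ℓ ≥ 1 and

  **m = 4k² + 3ℓ.**

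Given distinct vertices s₁, t₁, …, s_ℓ, t_ℓ (the *terminals*), a *linkage* is a union P = P₁ ∪ … ∪ P_ℓ of disjoint paths, where Pᵢ joins sᵢ to tᵢ. We write G − P for G − V(P). Lovász's setting is ℓ = 1.

The main theorem holds for all graphs. It says that small cuts of G − P can be made to split off only thin pieces.

**Theorem 1.** *Every 96m-connected graph G has, for any terminals, a linkage P of induced paths with the following property. For every set S of fewer than k vertices of G − P, there is a component M of G − P − S such that the set X of vertices in the other components satisfies:*

1. *X is covered by at most 2k² induced paths;*
2. *G[X ∪ V(P)] has no subgraph of minimum degree at least 92m.*

*In particular, G − P is k-connected if it has minimum degree at least 93m.*

This settles the conjecture, for every k, in each class of graphs with a forbidden induced star.

**Corollary 2.** *Let G have no induced K₁,ᵣ. If G is (96m + 2rℓ)-connected, then for any terminals there is a linkage P with G − P k-connected. Thus Lovász's conjecture holds for these graphs with f(k) = 384k² + 288 + 2r.*

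The case r = 3 covers all claw-free graphs, a class properly containing the line graphs. For arbitrary graphs, we obtain the first open case k = 3 up to vertices of degree two.

**Corollary 3.** *In a 3744-connected graph G, any two vertices are joined by an induced path P such that G − P is a subdivision of a 3-connected graph.*

We also improve the bound O(k⁴) of [4], and prove the analogue of the conjecture for hypergraphs of unbounded rank.

**Corollary 4.** *In a (384k² + 288)-connected graph G, any two vertices are joined by an induced path P such that G − E(P) is k-connected.*

**Corollary 5.** *In a (384k² + 288)-edge-connected hypergraph, any two vertices are joined by a Berge path whose hyperedges can be deleted leaving a k-edge-connected hypergraph.*

In [4] the conjecture is reduced to finding an s–t path disjoint from a k-connected subgraph through a prescribed third vertex. The last result gives this statement with minimum degree in place of connectivity.

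**Theorem 6.** *Let c ≥ 1 and let G be 100c-connected. Let Π be a set of at most c vertices, and let s, t ∉ Π. Then G − Π contains an s–t path P such that every vertex of G, including those in Π, has at least a tenth of its neighbours outside P.*

**What is not proved.** I do not prove the conjecture for arbitrary graphs. That would follow from a single path satisfying the conclusions of both Theorems 1 and 6.

**Method.** The starting point is the idea behind Schmidt's certifying 3-connectivity test [12]. There, a Barnette–Grünbaum construction sequence [1] is represented as a growing chain of *subdivisions inside G*. New paths attach to old ones, the sequence certifies connectivity, and no earlier choice prevents the next step.

We build such a sequence for arbitrary k, disjoint from P. Whatever choices have been made, it can be extended while a dense subgraph of G is unused. When it stops, the sequence controls every small cut of G − P.

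The rerouting step is a relative of Wollan's theorem on stable bridges [15]. Routing through a dense subgraph, and shortening paths inside one, are ideas familiar from Robertson and Seymour [11].

## 2. Tools

An A–B path meets A only in its first vertex and B only in its last. We use three published results.

- **Mader [9].** A graph of average degree at least 4j has a j-connected subgraph.
- **Thomas and Wollan [13].** In a 10p-connected graph, any p disjoint pairs of vertices can be joined by disjoint paths.
- **Menger's theorem, including its augmenting form [3, 10].** If j disjoint A–B paths exist, then for any family of at most j disjoint A–B paths there is a family of j such paths whose first vertices include those of the given family. In a j-connected graph, j disjoint A–B paths exist whenever |A|, |B| ≥ j.

**Lemma 7.** *Let D be (10p + r)-connected and let R ⊆ V(D) with |R| ≤ r. Given at most p pairs of distinct vertices of R, not necessarily disjoint, there are internally disjoint paths joining the pairs with no inner vertex in R.*

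*Proof.* For each occurrence of a vertex in a pair, choose a neighbour outside R, with all choices distinct. This is possible because the minimum degree is at least 2p + r. The graph D − R is 10p-connected, so the chosen neighbours can be joined as required. ∎

## 3. Frames

Fix a 96m-connected graph G and the terminals.

A **frame** consists of a linkage P and a sequence H₀ ⊂ H₁ ⊂ … ⊂ Hₙ = H of subgraphs of G − P satisfying the following conditions.

- **(F1)** H₀ is k-connected and has at least m vertices. All its vertices are called *centres*.
- **(F2)** Hᵢ is obtained from Hᵢ₋₁ by adding a new centre cᵢ and k paths, called *spokes*. They start at cᵢ and are otherwise disjoint. Each meets Hᵢ₋₁ exactly in its last vertex, called its *foot*.
- **(F3)** The k feet are joined to centres by k disjoint, possibly trivial, paths in Hᵢ₋₁.

The *nodes* are the centres, feet and terminals. A *segment* is a path of H ∪ P between two nodes with no node in its interior. Every non-node of H ∪ P is an inner vertex of exactly one segment. Each Pᵢ is a segment. Vertices outside H ∪ P are *free*.

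No two segments have the same pair of ends. Indeed, a step of (F2) only splits existing segments and joins a new node to distinct nodes.

A *rerouting* replaces the segments by internally disjoint paths with the same ends and with no node as an inner vertex. Each Hᵢ and each nontrivial path in (F3) is a union of segments. Hence a rerouting produces a frame with the same nodes and the same n.

**Frames exist.** By Thomas–Wollan, there is a linkage avoiding some vertex. Choose a linkage P with as few vertices as possible, so that G − P is nonempty. A vertex outside P has at most three neighbours on each Pᵢ, since otherwise it gives a shortcut. Thus G − P has minimum degree at least 96m − 3ℓ ≥ 92m. It therefore contains a 23m-connected subgraph, which can serve as H₀.

**Lemma 8.** *Let S be a set of fewer than k vertices. All centres outside S lie in one component of H − S. If Y is the set of vertices in the other components of H − S, then Y contains at most k² nodes and meets at most 2k² segments.*

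*Proof.* The graph H₀ − S is nonempty and connected. By (F2) and (F3), each cᵢ has k paths to earlier centres that share only cᵢ. If cᵢ ∉ S, one of them avoids S. The first assertion follows by induction.

Follow a spoke meeting Y from its centre to a vertex of Y. It must meet S on the way. Hence:

> (∗) A spoke meeting Y has its centre or an inner vertex in S.

A centre starts at most k spokes and is an inner vertex of none. Any other vertex is an inner vertex of at most one spoke. So at most k(k − 1) spokes meet Y. Every node in Y is the foot of such a spoke, so Y contains at most k(k − 1) nodes.

A segment σ meeting Y lies on one of these spokes. Orient it away from the centre. At most k(k − 1) such segments are the last segment of their spoke.

For any other such σ, either its last vertex is a node in Y ∪ S, or σ has an inner vertex in S. Assign that vertex to σ. It is an inner vertex of the spoke and is not the first vertex of σ, so it determines σ. The total number of segments meeting Y is therefore at most

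  2k(k − 1) + (k − 1) ≤ 2k². ∎

Call a subset of V(H ∪ P) **scattered** if it contains at most one inner vertex of each segment.

**Lemma 9.** *If A ⊆ V(H) is scattered and |A| ≥ 4k², then H contains k disjoint paths from A to the centres.*

*Proof.* Otherwise, by Menger's theorem, a set S of fewer than k vertices meets all such paths. With Y as in Lemma 8, we have A ⊆ S ∪ Y. Hence |A| ≤ (k − 1) + k² + 2k² < 4k², a contradiction. ∎

## 4. Extending a frame

**Lemma 10.** *If the free vertices contain a subgraph of minimum degree at least 92m, then there is a frame with larger n.*

*Proof.* By Mader's theorem, there is a 23m-connected subgraph D consisting of free vertices.

**Step 1: opening segments.** For a set 𝒪 of segments, let U consist of all nodes and all vertices of segments outside 𝒪. Call 𝒪 *openable* if, for each σ ∈ 𝒪 and each end a of σ, we can choose a path from a to D, called a *leg*, such that:

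- each leg meets D only in its last vertex;
- after their first vertices are deleted, the legs are pairwise disjoint and avoid U.

The empty set is openable. Choose an openable 𝒪 whose size o is maximum subject to o ≤ m.

Suppose that o < m. Let L be the set of second vertices of the legs, so |L| = 2o. With their first vertices deleted, the legs are disjoint (L ∪ U)–V(D) paths.

Both L ∪ U and V(D) have at least 2o + m vertices, and G is (2o + m)-connected. By the augmenting form of Menger's theorem, there are 2o + m disjoint (L ∪ U)–V(D) paths, one starting at each vertex of L. Use those starting in L, preceded by the original first edges, as the legs from now on. Call the other m paths *feelers*. They start at distinct vertices of U.

No two feelers start at inner vertices of the same segment σ. If they did, we could follow σ from its two ends to the respective nearer starting vertices, and then follow the feelers. This would make 𝒪 ∪ {σ} openable, contrary to maximality.

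Keep m − o feelers. If o = m, use no feelers.

**Step 2: routing inside D.** The legs and retained feelers have m + o ≤ 2m distinct ends in D. Choose another vertex c of D. Apply Lemma 7, with p = 2m and r = 3m, to obtain the following paths in D:

- for each σ ∈ 𝒪, whose legs end at u_σ and u′_σ, a u_σ–u′_σ path and a c–u_σ path;
- for each retained feeler, a path from c to its end in D.

Replace each σ ∈ 𝒪 by its two legs together with the u_σ–u′_σ path. This is a rerouting, and u_σ is an inner vertex of the new segment.

The remaining paths in D, extended along the feelers where applicable, give m paths from c to the rerouted frame. They share only c and meet the frame only in their last vertices. These last vertices are the u_σ and the starting vertices of the retained feelers. They form a scattered set.

**Step 3: adding a centre.** A scattered set has at most three vertices on each Pᵢ. Thus at least m − 3ℓ = 4k² of the m paths end in H. By Lemma 9, k of their ends are joined to centres by disjoint paths in H. Add c as a new centre, with the corresponding k paths as spokes. Conditions (F2) and (F3) hold. ∎

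## 5. Proof of Theorem 1

Choose a frame with n maximum and, subject to this, with |V(H ∪ P)| minimum. It has the following properties.

**(a)** The free vertices contain no subgraph of minimum degree at least 92m. This is Lemma 10.

**(b)** Every segment is induced, and every free vertex has at most three neighbours on each segment. Otherwise a segment could be shortened.

**(c)** If 𝒬 is a set of at most m segments, the subgraph of G induced by their vertices has no subgraph of minimum degree at least 92m.

To prove (c), suppose otherwise and take a 23m-connected subgraph. Delete from it the at most 2m nodes that it contains. This leaves a 21m-connected graph D consisting of inner vertices of segments in 𝒬.

Let R consist of the first and last vertex in D of each segment meeting D. Then |R| ≤ 2m. Choose z ∈ V(D) ∖ R. Whenever the first and last vertices for a segment differ, replace the subpath between them by a path in D − z. Lemma 7 lets us make these replacements internally disjoint and with no inner vertex in R.

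This rerouting uses only vertices of the old frame and omits z. That contradicts minimality and proves (c).

Now let S ⊆ V(G − P) with |S| < k. By Lemma 8, one component M of G − P − S contains all centres outside S. Let X be the set of vertices in the other components. With Y as in Lemma 8, we have X ∩ V(H) ⊆ Y.

Let 𝒬 consist of the segments meeting Y together with P₁, …, P_ℓ. Then |𝒬| ≤ 2k² + ℓ ≤ m.

A free vertex of X has all its neighbours in X ∪ S ∪ V(P). By (b), at most 3m of them lie on segments of 𝒬. Fewer than m lie in S. It therefore has at least 92m free neighbours in X. By (a), X contains no free vertex. Hence

  X ⊆ Y.

Assertion 1 now follows from Lemma 8 and (b), and assertion 2 follows from (c). The paths Pᵢ are induced by (b).

Finally, suppose that G − P has minimum degree at least 93m. A nonempty X would then induce a graph of minimum degree at least 93m − |S| ≥ 92m, contrary to assertion 2. So X is empty for every S, and G − P is k-connected. ∎

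## 6. Proofs of the corollaries

**Proof of Corollary 2.** Any 2r − 1 vertices of an induced path include r pairwise nonadjacent ones. So a vertex outside P has at most 2r − 2 neighbours on each Pᵢ. Thus G − P has minimum degree at least 96m, and Theorem 1 applies. ∎

In the remaining proofs ℓ = 1, so 96m = 384k² + 288.

**Proof of Corollary 3.** Take k = 3 and the frame from Section 5. Let |S| ≤ 2 and suppose that X, and hence Y, is nonempty.

Let i be least such that a spoke T of cᵢ meets Y. Its foot is a centre or an inner vertex of an earlier spoke, so its foot is not in Y. Neither is cᵢ. Therefore |S| = 2, both vertices of S lie on T, and T ∩ Y is the part of T strictly between them.

No other spoke meets Y. Another spoke of cᵢ would likewise contain both vertices of S, although it shares only cᵢ with T. A later spoke would, by (∗), have its centre or an inner vertex in S ⊆ V(T), contrary to (F2).

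It follows that Y contains no foot. Hence Y ∪ S is the vertex set of a subpath of one segment, and this subpath is induced. Since X ⊆ Y is a nonempty union of components of G − P − S, we have X = Y.

Thus G − P is 2-connected. Moreover, each of its 2-cuts consists of two nonadjacent vertices and splits off from M just one path of degree-two vertices. In particular, no two vertices separate vertices of degree at least three. There are at least four such vertices, since H₀ ⊆ G − P.

Suppressing the degree-two vertices therefore gives a 3-connected graph. It has no parallel edges, since their ends would form a 2-cut violating the description above. ∎

**Proof of Corollary 4.** Let S ⊆ V(G) with |S| < k, and apply Theorem 1 to S ∖ V(P). The component M lies in one component of G − E(P) − S. Any other component lies within X ∪ V(P) and has minimum degree at least 96m − 2 − k ≥ 92m. This contradicts assertion 2. ∎

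**Proof of Corollary 5.** Replace each vertex v of the hypergraph by a clique C_v of order 96m. Represent each hyperedge e by a vertex adjacent to all of C_v for every v ∈ e.

The resulting graph G is 96m-connected. Indeed, deleting fewer than 96m vertices leaves every clique nonempty, and the surviving hyperedges form a connected hypergraph.

Apply Theorem 1 with terminals in C_s and C_t. The hyperedges represented on P contain a Berge path from s to t. Since P is induced, it uses at most two vertices of each clique.

Suppose that deleting these hyperedges and a set S of fewer than k others disconnects the hypergraph. Then two cliques have their remnants in different components of G − P − S. One remnant lies in X and has minimum degree at least 96m − 3. This contradicts assertion 2. ∎

## 7. Proof of Theorem 6

Call y a *victim* of a path P if fewer than deg(y)/10 of its neighbours lie outside P. Suppose that every s–t path in G′ = G − Π has a victim.

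**Intervals.** Let Δ be the simplex of weightings w: V(G′) → [0,1] with total weight 1. For w ∈ Δ, let e(v) be the minimum weight of an s–v path in G′, counting both ends. Put

  I(v) = [e(v) − w(v), e(v)].

The endpoints depend continuously on w, and adjacent vertices have intersecting intervals. Along a *geodesic*, meaning a minimum-weight s–t path, each interval starts where the previous one ends. For y ∈ Π, put I(y) = ℝ.

Call v *admissible at w* if there are a geodesic P through v and a victim y of P adjacent to v such that:

- **(i)** I(v) ⊆ I(y);
- **(ii)** for every neighbour z ∉ Π ∪ {v} of y, neither an endpoint nor the midpoint of I(z) lies in the interior of I(v);
- **(iii)** at most deg(y)/2 neighbours z ∉ Π of y have w(z) < w(v).

For each v, admissibility is a closed condition on w.

Suppose that w is strictly positive. Take a geodesic P and a victim y. Among the neighbours of y on P, at most two fail (i), and at most 3deg(y)/10 fail (ii). The lightest remaining one satisfies (iii), because 4deg(y)/10 + 2 ≤ deg(y)/2. By closedness, every w ∈ Δ has an admissible vertex.

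Map w to the face of Δ spanned by its admissible vertices. This correspondence has a closed graph and nonempty convex values. Kakutani's fixed point theorem gives a w at which every vertex of positive weight is admissible. Fix this w, and call these vertices *positive*.

**A forest.** For each positive v, choose witnesses P and y, and call y the *parent* of v. By (i), y is positive or belongs to Π.

By (iii), y has at least 4deg(y)/10 ≥ 40 positive neighbours on P. At most two of their intervals are not contained in I(y), and at most three meet I(v). Consequently:

> (†) I(y) contains the interval of a positive vertex that is disjoint from I(v).

Thus the parent relation defines a forest on the positive vertices and Π, with roots in Π. By (ii), siblings have intervals with disjoint interiors.

Call a forest vertex y *exposed at* τ if τ ∈ I(y) and no child's interval contains τ. At a time that is not an endpoint of any interval, the forest vertices whose intervals contain that time form at most c paths starting at roots. Looking just before and just after τ shows that at most 2c vertices are exposed at τ.

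**Rich times.** Say that a positive vertex y *sees* τ if τ ∈ I(y) and τ is an endpoint of I(z) for some neighbour z ∉ Π of y. Call τ *rich* if at least 49c vertices see it. Let T be the finite set of rich times.

The interval of every positive vertex contains a rich time. To see this, take an inclusion-minimal interval I(x) inside it with x positive. There are two cases.

- Suppose x has a neighbour of weight zero. Let Z be that neighbour's component in the subgraph of G′ induced by the vertices of weight zero. All vertices of Z have the same interval {τ}, and τ ∈ I(x). By (†), some positive vertex has an interval missing τ, so it lies outside Z ∪ N(Z). Hence |N(Z)| ≥ 100c. At least 99c of these neighbours are positive, and they all see τ.
- Otherwise x has at least 99c positive neighbours. By minimality, each of their intervals contains an endpoint of I(x). One of the two endpoints is therefore rich.

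**Counting.** Let N ≥ 1 be the number of positive vertices, and discard the childless roots. Every remaining forest vertex with at most one child is exposed at a rich time. For a leaf this follows from the preceding paragraph. For a vertex with one child, use (†) as well.

There are therefore at most 2c|T| such vertices. A rooted forest has fewer vertices with two or more children than leaves. Hence

  N ≤ 4c|T|.

If y sees τ, then by (ii) no child's interval contains τ in its interior. So either y is exposed at τ, or τ is an endpoint of a child's interval. Counting the pairs (y, τ) in which y sees a rich time τ gives

  49c|T| ≤ 2c|T| + 2N ≤ 10c|T|.

This is impossible, since N ≥ 1 forces T to be nonempty. ∎
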